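# Few-distance sets in normed spaces: the optimal exponent and the two-distance case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swanepoel conjectured that a set with $k$ nonzero distances in a $d$-dimensional normed space has at most $(k+1)^d$ points. We prove the bound $(31^dk+1)^d$. This gives the conjectured order of growth $k^d$ in every dimension, where the best previous bound was $k^{O(3^dd)}$. We also prove the conjecture exactly for $k=2$, including its equality case. Finally, we improve the bound $2^{kd}$, previously the best for large $d$, to $2^{k^{o(1)}d}$.

## 1. Introduction

A *$k$-distance set* is a set whose points determine at most $k$ distinct nonzero distances. Let $F(k,d)$ be the largest size of a $k$-distance set in any $d$-dimensional real normed space. The grid $\{0,\dots,k\}^d$ in $\ell_\infty^d$ shows that $F(k,d)\ge(k+1)^d$. Swanepoel [8] conjectured that $F(k,d)=(k+1)^d$, and that this size is attained only when the unit ball is a parallelotope.

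### Previous results

The conjecture holds for $k=1$ by a theorem of Petty [6], based on work of Danzer and Grünbaum [2]. Swanepoel [8] proved it for $d=2$ and for $\ell_\infty^d$. For general spaces he proved
$$F(k,d)\le\min\bigl\{2^{kd},\ (k+1)^{(11^d-9^d)/2}\bigr\}.$$
Building on an idea of Füredi, he later improved the second bound to $(k+1)^{5^{d+o(d)}}$ [9, Theorem 29]. Polyanskii [7], following Naszódi, Pach and Swanepoel [4], improved it to $k^{O(3^dd)}$ for $k\ge2$; see also [5].

To my knowledge, the best general bounds were therefore
$$F(k,d)\le 2^{kd}\qquad\text{and}\qquad F(k,d)\le k^{O(3^dd)}.$$

### New results

The first theorem lowers the exponent of $k$ from $O(3^dd)$ to $d$, which is best possible. It needs only a bound on the number of distances from each individual point.

**Theorem 1.** *Let $S$ be a subset of a $d$-dimensional normed space. Suppose that each point of $S$ has at most $k$ distinct distances to the other points of $S$. Then*
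$$|S|\le\sum_{j=0}^d(31^dk)^j\le(31^dk+1)^d.$$
*In particular, $F(k,d)=\Theta_d(k^d)$.*

Consequently, among any $n$ points in any $d$-dimensional normed space, some point has at least $31^{-d}(n^{1/d}-1)$ distinct distances to the others. Up to a factor depending only on $d$, this extends Theorems 2 and 4 of [8] to all norms in all dimensions.

The second theorem settles the case $k=2$, for which the previous general bound was $4^d$.

**Theorem 2.** *A $2$-distance set in a $d$-dimensional normed space has at most $3^d$ points. The space contains such a set with exactly $3^d$ points if and only if its unit ball is a parallelotope.*

The third theorem concerns dimensions that are large compared with $k$.

**Theorem 3.** *There is an absolute constant $C$ such that, for all $k\ge3$ and $d\ge1$,*
$$\log_2F(k,d)\le d\cdot\exp\bigl(C\sqrt{\ln k\,\ln\ln k}\bigr).$$
*Thus $F(k,d)\le2^{k^{o(1)}d}$ as $k\to\infty$, uniformly in $d$.*

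We do not prove the exact bound $(k+1)^d$ when both $k\ge3$ and $d\ge3$. That part of the conjecture remains open.

### Notation and standard facts

Throughout, $X$ is a $d$-dimensional normed space with closed unit ball $B$, and $X^*$ is its dual. All balls are closed. It suffices to bound finite sets $S$, since the hypotheses pass to subsets.

For each $v\ne0$, fix a *norming functional* $J(v)\in X^*$, so that
$$\|J(v)\|_*=1,\qquad J(v)(v)=\|v\|.$$

We use the following standard covering bound.

> **(C)** In a $d$-dimensional normed space, a ball of radius $R$ can be covered by at most $(1+2R/r)^d$ balls of radius $r$.

To prove it, take a maximal $r$-separated subset of the ball. The balls of radius $r/2$ about its points do not overlap and lie in a ball of radius $R+r/2$. Now compare volumes.

## 2. The optimal exponent: proof of Theorem 1

The approach of [4, 7] repeatedly chooses a point and passes to the most populated sphere about it. That process alone can continue for exponentially many steps, as the vertices of a cube in $\ell_\infty^d$ show. We additionally keep one weighted sum of norming functionals almost constant. This costs a factor $31^d$ per step and forces the process to stop after $d$ steps.

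Put $M=31^dk$. Let $N_r=1+M+\dots+M^r$ for $r\ge0$, and let $N_{-1}=0$. Suppose for a contradiction that $|S|>N_d$.

**Step 1: nested subsets.** We construct sets
$$S=T_0\supset T_1\supset\dots\supset T_{d+1}$$
and points $s_j\in T_{j-1}\setminus T_j$. Write $G_0=0$ and
$$G_j(x)=\sum_{i=1}^j3^{\,j-i}J(x-s_i)\in X^*.$$
The construction will ensure the following.

- **(a)** $|T_j|>N_{d-j}$.
- **(b)** For $j\ge1$, the distance $\|x-s_j\|$ is the same for all $x\in T_j$.
- **(c)** $G_j(T_j)$ lies in a ball of radius $1/12$ in $X^*$.

These hold for $j=0$. Given $T_{j-1}$, with $j\le d+1$, choose any $s_j\in T_{j-1}$. For $x\in T_{j-1}\setminus\{s_j\}$, the functionals
$$G_j(x)=3G_{j-1}(x)+J(x-s_j)$$
all lie in one ball of radius $3/12+1=5/4$. By (C), this ball is covered by at most $31^d$ balls of radius $1/12$.

Classify the points $x\in T_{j-1}\setminus\{s_j\}$ by the value of $\|x-s_j\|$ and by the first covering ball that contains $G_j(x)$. There are at most $M$ classes. Let $T_j$ be a largest one. Then (b) and (c) hold, and
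$$|T_j|>\frac{N_{d-j+1}-1}{M}=N_{d-j}.$$

**Step 2: an almost triangular system.** By (a), we can choose $x\in T_{d+1}$. For $1\le i\le d+1$, put
$$u_i=\frac{x-s_i}{\|x-s_i\|},\qquad f_i=J(x-s_i).$$
Then $f_i(u_i)=1$, and $|f_i(u_l)|\le1$ for all $i,l$.

Let $i<l$. Both $x$ and $s_l$ belong to $T_{l-1}\subseteq T_i$, so (b) gives $\|x-s_i\|=\|s_l-s_i\|$. Writing $g_{il}=J(s_l-s_i)$, we obtain
$$f_i(x-s_l)=\|x-s_i\|-f_i(s_l-s_i)\ge0,$$
$$g_{il}(x-s_l)=g_{il}(x-s_i)-\|s_l-s_i\|\le0.$$
Hence $|f_i(u_l)|\le(f_i-g_{il})(u_l)$. Multiply by $3^{l-i}$, sum over $i<l$, and apply (c) to $x,s_l\in T_{l-1}$. This gives
$$\sum_{i<l}3^{\,l-i}|f_i(u_l)|\le3\bigl(G_{l-1}(x)-G_{l-1}(s_l)\bigr)(u_l)\le3\cdot\frac16=\frac12.\tag{1}$$

**Step 3: rank.** Consider the $(d+1)\times(d+1)$ matrix with entries
$$a_{il}=3^{\,l-i}f_i(u_l)=(3^{-i}f_i)(3^lu_l).$$
Its rank is at most $\dim X=d$. On the other hand, its diagonal entries equal $1$, and by (1) every column satisfies
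$$\sum_{i\ne l}|a_{il}|\le\frac12+\sum_{i=l+1}^{d+1}3^{\,l-i}<1.$$
A strictly diagonally dominant matrix is invertible, so its rank is $d+1$. This contradiction proves Theorem 1. ∎

## 3. Two distances: proof of Theorem 2

We use two classical theorems.

- **Brunn–Minkowski inequality** [1, Theorem 8.1.1]. For nonempty compact sets $U,V\subset\mathbb R^d$,
$$\operatorname{vol}(U+V)^{1/d}\ge\operatorname{vol}(U)^{1/d}+\operatorname{vol}(V)^{1/d}.$$
For convex bodies, equality implies that $U$ and $V$ are positively homothetic.
- **Groemer's theorem** [3]; see also [9, §2.1]. If a convex body in $\mathbb R^d$ is touched by $3^d-1$ pairwise non-overlapping translates of itself, then it is a parallelotope.

Normalize volume so that $\operatorname{vol}(\frac12B)=1$. If a compact set $W$ has diameter at most $t$, then $\frac12(W-W)\subseteq\frac t2B$. Brunn–Minkowski therefore gives
$$\operatorname{vol}(W)\le t^d.\tag{2}$$

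Scale $S$ so that its smallest nonzero distance is $1$, and let $\rho$ be its largest distance. The division into the two cases below, and the volume bound in the first case, come from [8]. The new step is the rearrangement in the second case.

**Case 1: $\rho\le2$.** The set $S+\frac12B$ has volume $|S|$ and diameter $\rho+1$. By (2),
$$|S|\le(\rho+1)^d\le3^d.\tag{3}$$

**Case 2: $\rho>2$.** By the triangle inequality, $\|x-y\|\le1$ is an equivalence relation on $S$. Let $A_1,\dots,A_m$ be its classes. Distinct points of one class are at distance $1$, and points of different classes are at distance $\rho$. Put
$$\alpha=\frac12\Bigl(1+\frac1\rho\Bigr),\qquad\beta=\frac12\Bigl(1-\frac1\rho\Bigr),\qquad V_i=A_i+\tfrac12B.$$
Since $\alpha+\beta=1$ and $B$ is convex and symmetric,
$$W_i:=\alpha V_i-\beta V_i=(\alpha A_i-\beta A_i)+\tfrac12B.$$
Brunn–Minkowski gives $\operatorname{vol}(W_i)\ge\operatorname{vol}(V_i)=|A_i|$.

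Consider two centres $w=\alpha a-\beta a'$ and $z=\alpha b-\beta b'$, where $a,a'\in A_i$ and $b,b'\in A_j$. If $i\ne j$, then
$$\|w-z\|\ge\alpha\|a-b\|-\beta\|a'-b'\|=(\alpha-\beta)\rho=1.$$
Thus $W_i\cap W_j$ has volume zero. For all $i,j$, we also have
$$\|w-z\|=\Bigl\|\frac{a-b}{\rho}+\beta(a-a')-\beta(b-b')\Bigr\|\le1+2\beta=2-\frac1\rho.$$
Hence $\bigcup_iW_i$ has diameter at most $3-1/\rho$. By (2),
$$|S|\le\sum_i\operatorname{vol}(W_i)=\operatorname{vol}\Bigl(\bigcup_iW_i\Bigr)\le\Bigl(3-\frac1\rho\Bigr)^d<3^d.\tag{4}$$

**Equality.** Suppose that $|S|=3^d$. By (3) and (4), $\rho=2$. Put $V=S+\frac12B$ and $K=\operatorname{conv}V$. Since $K$ has diameter $3$,
$$3^d=\operatorname{vol}(V)\le\operatorname{vol}(K)\le\operatorname{vol}\bigl(\tfrac12(K-K)\bigr)\le\operatorname{vol}\bigl(\tfrac32B\bigr)=3^d.$$
A closed subset of a convex body with the same volume is the whole body. So $V=K$ and $\frac12(K-K)=\frac32B$. Equality in Brunn–Minkowski shows that $K$ is a translate of $-K$. After translating $S$, we therefore have
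$$S+\tfrac12B=\tfrac32B.$$

It follows that $S\subseteq B$ and that some $x\in S$ has $\|x\|\le\frac12$. Every other $y\in S$ satisfies $\|x-y\|\le\frac32<2$, so $\|x-y\|=1$. The $3^d-1$ non-overlapping balls $y+\frac12B$ thus all touch $x+\frac12B$. By Groemer's theorem, $B$ is a parallelotope.

Conversely, if $B$ is a parallelotope, then $X$ is isometric to $\ell_\infty^d$, which contains the $2$-distance set $\{0,1,2\}^d$. ∎

## 4. Large dimension: proof of Theorem 3

We repeatedly pass to a subset of $S$ in which some distances no longer occur. Section 4.1 shows that distances at many different scales can be removed together, at the cost of a single factor $(2k)^{5d}$. Section 4.2 shows that $k^{o(1)}$ such rounds remove all distances.

### 4.1. One round

Let $D$ be the set of nonzero distances of $S$, so $|D|\le k$. Put $Q=2k$.

For $l\in\mathbb Z$, define an equivalence relation $\sim_l$ on $D\cup\{0\}$. Two numbers are equivalent if they are joined by a sequence in $D\cup\{0\}$ whose consecutive terms differ by at most $Q^l$. These relations become coarser as $l$ increases, and
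$$\rho\sim_l\rho'\quad\Longrightarrow\quad|\rho-\rho'|\le kQ^l.\tag{5}$$

The *level* of $\rho\in D$ is
$$\lambda(\rho)=1+\min\{l:\rho\sim_l0\}.$$
The definition and (5) give
$$Q^{\lambda(\rho)-2}<\rho\le Q^{\lambda(\rho)}.\tag{6}$$

We treat the four residue classes of levels modulo $4$ in turn. Fix one residue class, and let $l_0<\dots<l_{m-1}$ be the levels in it that occur. Then $m\le k$ and $l_{i-1}\le l_i-4$. Put
$$D_j=\{\rho\in D:\lambda(\rho)=l_j\}.$$
Write $[\rho]_i$ for the class of $\rho$ under $\sim_{l_i}$, and set $[\rho]_{-1}=\{\rho\}$. These objects always refer to the original set $D$.

We have
$$[\rho]_i\subseteq D_j\qquad\text{whenever }\rho\in D_j\text{ and }i<j.\tag{7}$$
Indeed, each member of $[\rho]_i$ is, like $\rho$, equivalent to $0$ under $\sim_{l_j-1}$ but not under $\sim_{l_j-2}$.

Let $E\subseteq D$ and $\rho\in E\cap D_j$. An index $i$ with $0\le i<j$ *blocks $\rho$ in $E$* if
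$$E\cap[\rho]_i\ne E\cap[\rho]_{i-1}.$$
For $I\subseteq\{0,\dots,m-1\}$, define
$$R(E,I)=\bigcup_{j\in I}\{\rho\in E\cap D_j:\text{ no }i\in I\text{ blocks }\rho\text{ in }E\}.$$

**Lemma 4.** *Suppose that all nonzero distances of $T\subseteq S$ lie in $E$. For every $I$, there is $T'\subseteq T$ with $|T'|\ge Q^{-5d}|T|$ whose nonzero distances all lie in $E\setminus R(E,I)$.*

*Proof.* For $i\in I$, form the graph on $T$ that joins points at distance at most $Q^{l_i}$. Choose a representative in each connected component. Let $c_i(x)$ be the representative of the component of $x$.

Moving one point of a pair along an edge of this graph changes their distance by at most $Q^{l_i}$. Hence, for all $x,y\in T$,
$$\|x-c_i(x)\|\sim_{l_i}0,\qquad\|c_i(x)-c_i(y)\|\sim_{l_i}\|x-y\|.\tag{8}$$
Define
$$\xi(x)=\sum_{i\in I}Q^{-l_i}\bigl(x-c_i(x)\bigr).$$
By (5) and (8), $\|\xi(x)\|\le k^2$.

Suppose that $x,y\in T$ have distance $\rho\in R(E,I)\cap D_j$. Put $\sigma_i=\|c_i(x)-c_i(y)\|$. Applying the functional $J(x-y)$ gives
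$$\|\xi(x)-\xi(y)\|\ge\sum_{i\in I}Q^{-l_i}(\rho-\sigma_i).\tag{9}$$

For $i\ge j$, (6) shows that $x$ and $y$ lie in the same component, so $\sigma_i=0$. These terms of (9) are positive. The term $i=j$ is present and exceeds $Q^{-2}$.

For $i<j$, (7) and (8) show that $\sigma_i\in[\rho]_i$ is a nonzero distance of $T$. Since $i$ does not block $\rho$,
$$\sigma_i\in E\cap[\rho]_i=E\cap[\rho]_{i-1}.$$
If $i=0$, this means $\sigma_i=\rho$. Otherwise (5) gives $|\rho-\sigma_i|\le kQ^{l_i-4}$. Each of these terms of (9) is therefore at least $-kQ^{-4}$, and so
$$\|\xi(x)-\xi(y)\|>Q^{-2}-k^2Q^{-4}=\tfrac34Q^{-2}.\tag{10}$$

By (C), $\xi(T)$ is covered by at most $(1+8k^2Q^2)^d\le Q^{5d}$ balls of radius $\frac14Q^{-2}$. Let $T'$ be a largest preimage under $\xi$ of one of these balls. By (10), no distance in $R(E,I)$ occurs in $T'$. ∎

### 4.2. Choosing the rounds

A *round* replaces $E$ by $E\setminus R(E,I)$ for some $I$. Fix an integer $\Delta\ge2$, and put
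$$q=\lceil\log_2k\rceil,\qquad h=\lfloor\log_\Delta k\rfloor.$$

**Lemma 5.** *Starting from any $E\subseteq D$, all elements of $D_0\cup\dots\cup D_{m-1}$ can be removed in at most $4q^2\Delta(2q+2)^h$ rounds.*

*Proof.* For $0\le j<m$ and $0\le b\le q$, put $j_b=2^b\lfloor j/2^b\rfloor$. Then $j=j_0\ge\dots\ge j_q=0$. For $b<q$, the *$b$-th band of $j$* is
$$\{i:j_{b+1}\le i<j_b\}.$$
These bands, some of which may be empty, partition $\{0,\dots,j-1\}$. Every member of the $b$-th band differs from $j$ in the binary digit of weight $2^b$.

Define the *type* of $\rho\in D_j$ to be the sequence
$$\tau_b(\rho)=\bigl\lfloor\log_\Delta|[\rho]_{j_b-1}|\bigr\rfloor,\qquad b=0,\dots,q.$$
It satisfies $h\ge\tau_0\ge\dots\ge\tau_q=0$. There are thus at most $\binom{q+h}{h}\le(q+1)^h$ types. Call $b<q$ a *drop* of a type $\tau$ if $\tau_b>\tau_{b+1}$. Each type has at most $h$ drops.

We remove the types in increasing lexicographic order. Let $\tau$ be the smallest type present in $E\cap\bigcup_jD_j$, and let $\rho\in E\cap D_j$ have type $\tau$.

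**Claim.** *If $b$ is not a drop of $\tau$, then fewer than $\Delta$ indices in the $b$-th band of $j$ block $\rho$ in $E$.*

Suppose that an index $i$ in this band blocks $\rho$. Choose
$$\rho'\in E\cap\bigl([\rho]_i\setminus[\rho]_{i-1}\bigr).$$
By (7), $\rho'\in D_j$. For $a\le b$ we have $j_a-1\ge i$, so $[\rho']_{j_a-1}=[\rho]_{j_a-1}$. The types of $\rho'$ and $\rho$ therefore agree in positions $0,\dots,b$. By the minimality of $\tau$,
$$\tau_{b+1}(\rho')\ge\tau_{b+1}=\tau_b.$$
Since $j_{b+1}\le i$, we also have
$$[\rho']_{j_{b+1}-1}\subseteq[\rho']_{i-1}\subseteq[\rho]_i\setminus[\rho]_{i-1}.$$
Hence $[\rho]_i\setminus[\rho]_{i-1}$ has at least $\Delta^{\tau_b}$ elements. For different indices $i$ in the band, these sets are disjoint subsets of $[\rho]_{j_b-1}$, which has fewer than $\Delta^{\tau_b+1}$ elements. This proves the claim.

Now choose $I$ at random in two stages.

1. For each drop $b$ of $\tau$, choose an independent uniform bit $\varepsilon_b$. Let $I_0$ consist of the indices in $\{0,\dots,m-1\}$ whose binary digit of weight $2^b$ equals $\varepsilon_b$ for every drop $b$.
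2. Put each element of $I_0$ into $I$ independently with probability $p=1/(2q\Delta)$.

With probability at least $2^{-h}$, we have $j\in I_0$. In that event, $I_0$ misses the $b$-th band of $j$ for every drop $b$. By the claim, $I_0$ then contains fewer than $q\Delta$ indices that block $\rho$. Consequently,
$$\Pr\bigl(\rho\in R(E,I)\bigr)\ge2^{-h}p(1-q\Delta p)=\frac{1}{4q\Delta2^h}=:\theta.$$

The distribution of $I$ is the same for all $\rho$ of type $\tau$. Some choice of $I$ therefore removes at least a fraction $\theta$ of the remaining elements of this type. The argument can be repeated as long as the type is present. After $q/\theta=4q^2\Delta2^h$ rounds, the number of its elements left is at most
$$k(1-\theta)^{q/\theta}\le ke^{-q}<1.$$
Multiplying by the number of types proves the lemma. ∎

### 4.3. Completion of the proof

Start with $T=S$ and $E=D$. Apply Lemma 5 to each of the four residue classes of levels, and use Lemma 4 to shrink $T$ in every round. After at most $16q^2\Delta(2q+2)^h$ rounds, $E$ is empty, so $|T|\le1$. Hence, for every integer $\Delta\ge2$,
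$$\log_2|S|\le80\,d\,q^2\Delta\,(2q+2)^h\log_2(2k).\tag{11}$$

Take $\Delta=\lceil\exp\sqrt{\ln k\,\ln\ln k}\,\rceil$. Then
$$h\le\sqrt{\frac{\ln k}{\ln\ln k}}\qquad\text{and}\qquad\ln(2q+2)=O(\ln\ln k).$$
The right side of (11) is therefore at most $d\exp\bigl(C\sqrt{\ln k\,\ln\ln k}\bigr)$ for an absolute constant $C$. This proves Theorem 3. ∎

## References

1. Yu. D. Burago and V. A. Zalgaller, *Geometric Inequalities*, Springer, 1988.
2. L. Danzer and B. Grünbaum, Über zwei Probleme bezüglich konvexer Körper von P. Erdős und von V. L. Klee, *Math. Z.* 79 (1962), 95–99.
3. H. Groemer, Abschätzungen für die Anzahl der konvexen Körper, die einen konvexen Körper berühren, *Monatsh. Math.* 65 (1961), 74–81.
4. M. Naszódi, J. Pach and K. J. Swanepoel, Arrangements of homothets of a convex body, arXiv:1608.04639.
5. M. Naszódi and K. J. Swanepoel, Arrangements of homothets of a convex body II, arXiv:1705.09253.
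6. C. M. Petty, Equilateral sets in Minkowski spaces, *Proc. Amer. Math. Soc.* 29 (1971), 369–374.
7. A. Polyanskii, Pairwise intersecting homothets of a convex body, *Discrete Math.* 340 (2017), 1950–1956; arXiv:1610.04400.
8. K. J. Swanepoel, Cardinalities of $k$-distance sets in Minkowski spaces, *Discrete Math.* 197/198 (1999), 759–767; arXiv:0712.0953.
9. K. J. Swanepoel, Combinatorial distance geometry in normed spaces, in *New Trends in Intuitive Geometry*, Springer, 2018; arXiv:1702.00066.
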